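\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp and subcubic bounds for the number of real zeros\\ of sums of radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a non-zero linear combination of $n$ square roots of positive quadratic polynomials has at most $2n-2$ real zeros, which is the exact answer to a question of N.~Alon. If square roots are replaced by $\alpha$-th powers, the bound $2n-2$ holds for all $n$ if and only if $\alpha<1/2$ or $2\alpha$ is an integer. For every other $\alpha$ the maximal number of zeros still grows linearly in $n$, at a rate larger than $2$. This answers, for each fixed eigenvalue, a question of Binyamini, Kiro, Logunov, Novikov and Zakharov on nodal domains in the hyperbolic plane.

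For sums of $n$ radicals of a fixed index of polynomials of degree $d$, we replace their bound $O(n^3d)$ by $O(n^{13/5}d^{8/5})$, which is smaller when $d=o(n^{2/3})$.
\end{abstract}

\section{Introduction and main results}

How many times can a signed sum of $n$ square roots of positive quadratic polynomials vanish on the real line? A recent article of Binyamini, Kiro, Logunov, Novikov and Zakharov \cite{BKLNZ}, prompted by a question of N.~Alon, places the answer between $2n-2$ and $2n$. That article also treats two wider families,
\begin{equation}\label{eq:quad}
f(x)=\sum_{k=1}^n c_k\bigl[(x-a_k)^2+b_k^2\bigr]^{\alpha},\qquad a_k,c_k\in\R,\quad b_k>0,
\end{equation}
and
\begin{equation}\label{eq:gen}
f(x)=\sum_{k=1}^n c_kP_k(x)^{\alpha_k},\qquad c_k,\alpha_k\in\R,
\end{equation}
where the $P_k$ are real polynomials of degree at most $d$, $d\ge1$, positive on an open interval $I$.

For \eqref{eq:quad}, the bound $2n-2$ is proved in \cite{BKLNZ} when $\alpha\le-1/2$, and its extension to larger exponents is left open. Duan \cite{D} and Oliveira \cite{O} showed that \eqref{eq:quad} has at most $2n-1$ critical points when $\alpha<0$. By Rolle's theorem this extends the bound $2n-2$ to all negative exponents. For non-integer $\alpha>0$ other than $1/2$ we know of no earlier estimate that is better than cubic in $n$.

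For \eqref{eq:gen}, the bound of \cite{BKLNZ} is $4n^3d+n$. It rests on an inequality for Wronskians going back to Voorhoeve and van der Poorten \cite{VP}, from which Koiran, Portier and Tavenas \cite{KPT} had derived cubic bounds for similar sums. The cube appears because one adds up the zeros of $n$ Wronskians, each of degree up to $n^2d$.

\subsection*{An example with four terms and eight zeros.}

It is natural to expect the bound $2n-2$ for every $\alpha$. To see why this fails, take $\alpha=5/4$. Every quadratic polynomial is a limit of two-term sums \eqref{eq:quad} (Lemma~\ref{lem:limit}). The substitution $x\mapsto1/x$ shows that the same is true of $|x|^{1/2}$ times a quadratic polynomial. Hence
\[
1+10x+5x^2-|x|^{1/2}(5+10x+x^2)
\]
is a limit of four-term sums. For $x>0$ this function equals $(1-\sqrt x)^5$, and its signs at $x=0,-\frac14,-4,-\infty$ alternate. Splitting the zero at $x=1$ by a small change of the six coefficients, we get eight sign changes, whereas $2n-2=6$.

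\subsection*{Main Theorems}

\begin{theorem}\label{thm:sqrt}
If all $b_k\ne0$ and the function
\[
f(x)=\sum_{k=1}^n c_k\sqrt{(x-a_k)^2+b_k^2}
\]
does not vanish identically, then it has at most $2n-2$ real zeros, counted with multiplicity. This bound is attained. If the $b_k$ are allowed to vanish and $n\ge2$, then $f$ has at most $2n-2$ isolated real zeros.
\end{theorem}

The word ``isolated'' is needed, since $|x|-|x-1|-|x-2|+|x-3|$ vanishes on two rays.

Let $Z(\alpha,n)$ be the largest number of real zeros, counted with multiplicity, of a non-zero function \eqref{eq:quad}. The two parts of the next theorem cover all pairs $(\alpha,n)$.

\begin{theorem}\label{thm:quad}
\textup{(a)} Suppose that $\alpha<1/2$, or $2\alpha\in\Z$, or $\alpha>n-3/2$. Then
\[
Z(\alpha,n)=2n-2,
\]
except that $Z(\alpha,n)=2\alpha$ for $\alpha\in\{0,1,\dots,n-2\}$.

\textup{(b)} Suppose that $\alpha>1/2$ and $2\alpha\notin\Z$, and let $m$ be the integer nearest to $\alpha$. Then for $n\ge m+2$
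\[
2n-2+2m\Bigl\lfloor\frac{n-m-2}{m+1}\Bigr\rfloor\ \le\ Z(\alpha,n)\ \le\ 2(m+1)n+2m .
\]
All the lower bounds are realized by distinct zeros.
\end{theorem}

Thus the bound $2n-2$ holds for all $n$ exactly when $\alpha<1/2$ or $2\alpha\in\Z$. Since $m\le n-2$ in (b), we also get $Z(\alpha,n)<2n^2$ for every real $\alpha$.

Let $u_\beta$ be the radial solution of $\Delta_\D u=\beta(\beta+1)u$ on the Poincar\'e disc with $u_\beta(0)=1$. As $u_\beta=u_{-1-\beta}$, we may take $\beta\ge-1/2$. It is asked in \cite[Section 6]{BKLNZ} whether a combination of $n$ translates of $u_\beta$ has at most $Cn$ nodal domains. It does, with $C$ depending on $\beta$.

\begin{corollary}\label{cor:nodal}
Let $\beta\ge-1/2$, $c_k\in\R$, and let $T_k$ be M\"obius transformations of $\D$. Then $\sum_{k=1}^n c_k\,u_\beta\circ T_k$ has at most $\max(1,Z(\beta,n))\le4(\beta+1)n$ nodal domains.
\end{corollary}

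For polynomials of arbitrary degree we lower the exponent of $n$.

\begin{theorem}\label{thm:gen}
Let $f$ be a non-zero function \eqref{eq:gen} with $|\alpha_k|\le n^2$. Let $\Theta$ be the number of distinct residues modulo $1$ among the numbers $j\alpha_k$, where $0\le j\le d$, $1\le k\le n$. Then $f$ has at most
\[
C\,\Theta^{4/5}\,n^{13/5}\,d^{8/5}
\]
zeros on $I$, counted with multiplicity, where $C$ is an absolute constant.
\end{theorem}

For sums of $q$-th roots $\Theta\le q$. If all the $\alpha_k$ equal one real number, then $\Theta\le d+1$.

\begin{remark}
Theorem~\ref{thm:gen} improves on the cubic bound when $\Theta^4d^3=o(n^2)$. Unlike the cubic bound, it restricts the exponents, and we have not been able to remove these restrictions. We also do not know whether $Z(\alpha,n)\le Cn$ with an absolute constant $C$. By Theorem~\ref{thm:quad}(b), such a constant would be at least $4$.
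\end{remark}

\section{Proof of Theorem \ref{thm:gen} via ODE in the complex domain}

We cut the line into pieces, each lying in an annulus where only a few terms are singular. These terms are removed by Rolle's theorem, and the zeros of what remains are counted by the argument principle. Counting zeros in annuli by Petrov's trick is a known method, see \cite{RY,BNY}. The saving comes from estimate \eqref{eq:area} below: off the real line, the contributions of the $n$ Wronskians add in $\ell^2$ rather than in $\ell^1$.

In this section $C$ and all implied constants are absolute, and $Z_J(g)$ is the number of zeros of $g$ on $J$ with multiplicity.

\subsection{Wronskians.}

Put $f_k=P_k^{\alpha_k}$ and $B=n^2d$. We may assume that $f=\sum_{k=1}^\nu c_kf_k$, where $\nu\le n$, the $f_k$ are linearly independent and $c_k\ne0$. For $S\subset\{1,\dots,\nu\}$ let $W_S$ be the Wronskian of the family $f_S=(f_k)_{k\in S}$, with $W_\emptyset=1$. For $j<|S|$ the function $P_k^{|S|-1}f_k^{(j)}/f_k$ is a polynomial of degree at most $|S|d$. Hence
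\[
w_S=W_S\prod_{k\in S}\frac{P_k^{|S|-1}}{f_k}
\]
is a non-zero real polynomial of degree at most $|S|^2d$. We write $W_k$ for $W_{\{1,\dots,k\}}$. The following claim is the Wronskian inequality of \cite{VP,KPT} in the form we need.

\medskip\noindent\textbf{Claim.} For every proper subset $T\subset\{1,\dots,\nu\}$ and every interval $J\subset I$,
\begin{equation}\label{eq:rolle}
Z_J(f)\le Z_J\bigl(W(f_T,f)\bigr)+3|T|^3d.
\end{equation}

Indeed, analytic functions $a,b$ with $W(a,b)\not\equiv0$ satisfy $Z_J(b)\le Z_J(W(a,b))+Z_J(a)+1$. To see this, apply Rolle's theorem to $b/a$ on each interval where $a\ne0$, and note that at a zero of $a$ the order of $W(a,b)$ is at least that of $b$. Number the functions so that $T$ comes first, and put $V_k=W(f_1,\dots,f_k,f)$. Jacobi's identity $W(W_k,V_{k-1})=W_{k-1}V_k$ gives $Z_J(V_{k-1})\le Z_J(V_k)+3k^2d$, and \eqref{eq:rolle} follows.

\medskip
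For $|T|=\nu-1$ the function $W(f_T,f)$ is a multiple of $W_\nu$. Therefore
\begin{equation}\label{eq:cubic}
Z_I(f)\le3\nu^3d,
\end{equation}
and each zero of $f$ has multiplicity at most $\nu^2d+\nu-1\le2B$. If $\Theta^4d^3\ge n^2$, the theorem follows from \eqref{eq:cubic}. So assume $\Theta^4d^3<n^2$, and put
\begin{equation}\label{eq:t}
t=\bigl\lceil(\Theta^2n^4/d)^{1/5}\bigr\rceil,\qquad K=nd/t.
\end{equation}
Then $d\le t\le n$ and $1\le K\le n$.

We also use the Frobenius factorization. With $D=d/dz$, the operators $L_ky=W(f_1,\dots,f_k,y)/W_k$ satisfy
\begin{equation}\label{eq:frob}
L_0=1,\qquad L_k=(D-\lambda_k)L_{k-1},\qquad\lambda_k=\frac{W_k'}{W_k}-\frac{W_{k-1}'}{W_{k-1}}.
\end{equation}
Since
\[
\frac{W_k}{W_{k-1}}=\frac{w_{\{1,\dots,k\}}}{w_{\{1,\dots,k-1\}}}\,P_k^{\alpha_k-k+1}\prod_{j<k}P_j^{-1}
\]
and $|\alpha_k|\le n^2$, each $\lambda_k$ is a finite sum
\begin{equation}\label{eq:lambda}
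\lambda_k(z)=\sum_\zeta\frac{\mu_k(\zeta)}{z-\zeta},\qquad\sum_\zeta|\mu_k(\zeta)|\le5B.
\end{equation}
The same holds for any other ordering of the $f_k$. An affine change of variable moves the poles in \eqref{eq:lambda} and keeps the residues.

\subsection{Cutting the line into pieces.}

\begin{lemma}\label{lem:pieces}
The zeros of $f$ can be covered by $O(K)$ points and $O(K)$ intervals, called pieces, of the form $c+[r,R]$ or $c-[r,R]$ with $0<r<R$, in such a way that:
\begin{itemize}
\item[\textup{(i)}] for each piece, fewer than $2t$ of the $P_k$ have a root in the annulus $r/2<|z-c|<2R$;
\item[\textup{(ii)}] the rings $\rho/4<|z-c|<4\rho$, taken over all pieces and $\rho\in\{r,R\}$, cover each point of $\C$ at most $C$ times.
\end{itemize}
\end{lemma}

\begin{proof}
For each root $a+ib$ of each $P_k$ write down the real numbers $a+b$ and $a-b$, and sort this list of at most $2nd$ entries. Let $E$ consist of $0$ and every $t$-th entry. Then $|E|\le3K$, and an interval disjoint from $E$ contains fewer than $t$ entries. For real $c$, the larger of the numbers $|a\pm b-c|$ lies between $|a+ib-c|$ and $\sqrt2\,|a+ib-c|$. So (i) follows from the condition
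\begin{equation}\label{eq:free}
\text{no }e\in E\text{ satisfies }r/8<|e-c|<8R.
\end{equation}

Put $\delta(z)=\dist(z,E)$. Divide $\R\setminus E$ into the maximal closed dyadic intervals $\Delta$ with $|\Delta|\le\dist(\Delta,E)/20$. On such an interval $20|\Delta|\le\delta\le42|\Delta|$. Call $\Delta$ \emph{special} if there are $x\in\Delta$, a point $c\in E$ nearest to $x$, and $e\in E$ with $\delta(x)/8<|e-c|<8\delta(x)$.

There are $O(K)$ special intervals. To see this, enumerate $E$ so that each $e_i$ is as far as possible from $\{e_1,\dots,e_{i-1}\}$, and call this distance $s_i$, with $s_1=\infty$. Let $c,e$ be as above and $u=|e-c|$. Every point of $E$ is at distance less than $u/3$ from some $e_i$ with $s_i\ge u/3$. The two points obtained in this way from $c$ and $e$ are distinct and less than $2u$ apart. The later of them, $e_i$, satisfies $u/3\le s_i<2u$ and $|e_i-c|<2u$. Thus $|\Delta|\asymp s_i$ and $\dist(\Delta,e_i)=O(s_i)$, which leaves $O(1)$ intervals for each $i$.

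Each special interval $[x,x+\ell]$ is declared a piece, with $c=x-\ell$, $r=\ell$, $R=2\ell$. It satisfies \eqref{eq:free} because $\delta(c)\ge19\ell$. The other intervals form $O(K)$ maximal runs of adjacent intervals. An interval containing the midpoint of two consecutive points of $E$ is special, so the nearest point $c\in E$ is constant along a run. From each run keep finitely many consecutive intervals containing all the zeros of $f$ in the run. They form a piece $c\pm[r,R]$, and \eqref{eq:free} holds since none of them is special.

Finally, let $z$ lie in a ring from (ii). Then $\rho/8\le\delta(z)\le47\rho$, by \eqref{eq:free} and the inequality $\delta(c)\le43\rho$. So the dyadic interval at the corresponding end of the piece has length $\asymp\delta(z)$ and is within $O(\delta(z))$ of $z$. There are $O(1)$ such intervals, and each belongs to at most one piece.
\end{proof}

\subsection{Growth near the boundary of an annulus.}

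Fix a piece $J$ that meets $I$. After a translation and possibly a reflection, $J=[r,R]$. Let $T$ be the set of $k$ for which $P_k$ has a root in $\mathcal A=\{r/2<|z|<2R\}$, and let $\tau=|T|<2t$. If $\tau=\nu$, then $Z_I(f)\le24t^3d$ by \eqref{eq:cubic}, and the theorem holds. So let $\tau<\nu$.

Take a second ordering of the $f_k$ in which $T$ comes first, and denote its operators \eqref{eq:frob} by $\tilde L_k$. The symbols $L_k,\lambda_k,\mu_k$ always refer to the original ordering, which is the same for all pieces. Put $p=w_T\prod_{j\in T}P_j$, a polynomial of degree at most $2B$, and
\[
g_k=p\,\tilde L_\tau f_k=W(f_T,f_k)\prod_{j\in T}\frac{P_j^\tau}{f_j}=\pm\,w_{T\cup\{k\}}\,P_k^{\alpha_k-\tau},\qquad k\notin T.
\]
These functions extend holomorphically from $J\cap I$ to the universal cover of $\mathcal A$. If $P_k$ has $j_k$ roots in $|z|\le r/2$, then
\begin{equation}\label{eq:mono}
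g_k(z)=z^{\beta_k}h_k(z),\qquad\beta_k=j_k\alpha_k,
\end{equation}
where $h_k$ is single-valued on $\mathcal A$ and real on $\mathcal A\cap\R$.

We call $r/2<|z|<r$ and $R<|z|<2R$ the \emph{collars} of the piece. They lie in the rings of Lemma~\ref{lem:pieces}(ii) with $\rho=r$ and $\rho=R$ respectively. For a given collar let $M_k$ be the sum of $|\mu_k(\zeta)|$ over all $\zeta$ in its ring, and put
\[
X=B+\Bigl(\sum_{k=1}^\nu M_k^2\Bigr)^{1/2}.
\]

\begin{lemma}\label{lem:collar}
Each collar contains circles $|z|=\rho_1$ and $|z|=\rho_2\ge\frac32\rho_1$ such that, for every non-zero function $g$ in the complex span of the $g_k$ and every $\varphi\in\R$,
\[
\Bigl|\int_{\varphi-\pi}^{\varphi+\pi}\bigl(\log|g(\rho_2e^{i\theta})|-\log|g(\rho_1e^{i\theta})|\bigr)\,d\theta\Bigr|\le CX .
\]
\end{lemma}

\begin{proof}
Rescale so that the collar is $\Omega=\{1<|z|<2\}$. Its ring then contains $\{1/2<|z|<4\}$.

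\emph{Choice of a contour.} Put $\Lambda=1+\max_k|\lambda_k|+|p'/p|$. Split $\Omega$ into disjoint sets $\Omega_k$ on which the maximum is attained at $k$. For every $\zeta$, the integral of $|z-\zeta|^{-1}$ over a set of area $s$ is at most $2\sqrt{\pi s}$. The poles outside the ring contribute at most $10B$ to $|\lambda_k|$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:area}
\iint_\Omega\Lambda\le CB+C\sum_kM_k|\Omega_k|^{1/2}\le CX.
\end{equation}
Let $\Sigma$ consist of the roots of all $P_k$ and of all $w_S$, where $S$ is an initial segment of either ordering. Then $|\Sigma|\le3nB$. Put $\eta=10^{-3}/(nB)$. The radii of the circles, and the directions of the radial segments in $\Omega$, that pass within $\eta$ of $\Sigma$ form sets of measure less than $0.01$. By \eqref{eq:area} and Fubini's theorem we can choose circles of radii $\rho_1\in(1.1,1.2)$ and $\rho_2\in(1.8,1.9)$, and a radial segment joining them, whose union $\Gamma$ satisfies
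\begin{equation}\label{eq:gamma}
\dist(\Gamma,\Sigma)\ge\eta,\qquad\int_\Gamma\Lambda\,|dz|\le CX.
\end{equation}

\emph{Comparison of the two orderings.} The vectors $(L_ky)_{k<\nu}$ and $(y^{(k)})_{k<\nu}$ are obtained from each other by triangular matrices with rational entries. These entries are generated in fewer than $n$ steps by the recursions $L_k=(D-\lambda_k)L_{k-1}$ and $DL_{k-1}=L_k+\lambda_kL_{k-1}$. On the disc of radius $\eta/2$ about a point of $\Gamma$ we have $|\lambda_k|\le10B/\eta$. Shrink the radius by $\eta/(2n)$ at each step. By Cauchy's inequality, a step multiplies the bound for the entries by at most $1+(2n+10B)/\eta$, and
\begin{equation}\label{eq:cauchy}
\bigl(1+(2n+10B)/\eta\bigr)^n\le e^{CB}.
\end{equation}
The same applies to the $\tilde L_k$. So on $\Gamma$ the norms of $Y=(L_ky)_{k<\nu}$ and $\tilde Y=(\tilde L_ky)_{k<\nu}$ agree up to a factor $e^{CB}$.

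\emph{Growth along the contour.} Let $\theta_0$ be an argument of the radial segment with $|\theta_0-\varphi|\le\pi$. On the universal cover consider
\[
z_0=\tfrac32e^{i\theta_0},\qquad\Pi=\{\rho_1<|z|<\rho_2,\ |\arg z-\theta_0|<4\pi\}.
\]
Near $z_0$ write $g=p\,\tilde L_\tau y$, where $y$ is a combination of branches of the $f_k$. The operator $\tilde L_\tau$ annihilates $f_T$, and $W_T(z_0)\ne0$. Adding a combination of $f_T$ to $y$, we can therefore arrange that $\tilde L_ky(z_0)=0$ for $k<\tau$. The other components of $\tilde Y$ arise from $g/p$ by the recursion \eqref{eq:frob}. Using \eqref{eq:cauchy} again, we find $z_1$ with $|z_1-z_0|\le\eta/2$ and
\[
\|\tilde Y(z_0)\|\le e^{CB}|g(z_1)/p(z_1)|.
\]
Since $L_\nu y=0$, the vector $Y$ satisfies the linear system $(L_{k-1}y)'=\lambda_kL_{k-1}y+L_ky$, whose matrix has norm at most $\Lambda$. Every $z\in\partial\Pi$ is reached from $z_0$ by a path that runs over $\Gamma$ a bounded number of times. By \eqref{eq:gamma}, both $\log\|Y\|$ and $\log|p|$ change by at most $CX$ along this path. Also $|p(z_0)|\le2^{2B}|p(z_1)|$. As $g/p$ is a component of $\tilde Y$, these estimates give
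\[
M:=\max_{\partial\Pi}\log|g|\le\log|g(z_1)|+CX.
\]

The function $M-\log|g|$ is non-negative and superharmonic in $\Pi$, and it is at most $CX$ at $z_1$. In the coordinate $\log z$ the domain $\Pi$ is a rectangle with sides $\asymp1$. The point $z_1$ stays away from its boundary, and the two arcs in the lemma stay away from its corners. So on these arcs the harmonic measure seen from $z_1$ is at least $d\theta/C$. It follows that the integral of $\log|g|\,d\theta$ over either arc lies between $2\pi M-CX$ and $2\pi M$.
\end{proof}

\subsection{Petrov's trick and the end of the proof.}

Let $\gamma_0,\dots,\gamma_{\Theta-1}$ represent the residues counted by $\Theta$, and put
\[
G_l=\sum_{k\notin T}c_k\Bigl(\prod_{j<l}\sin\pi(\beta_k-\gamma_j)\Bigr)e^{-i\pi l\beta_k}g_k .
\]
On $J\cap I$ the function $G_0$ has the same zeros as $W(f_T,f)$, while $G_\Theta\equiv0$. Let $l_0\le\Theta$ be the first index with $G_{l_0}\equiv0$. By \eqref{eq:mono}, $G_l$ is real on the ray $\arg z=l\pi$, and
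\begin{equation}\label{eq:petrov}
\operatorname{Im}\bigl(e^{-i\pi\gamma_l}G_l\bigr)=G_{l+1}\quad\text{on the ray }\arg z=(l+1)\pi.
\end{equation}

For $l<l_0$ let $A_l(\rho)$ be the increment of $\arg G_l$ along the arc $|z|=\rho$, $|\arg z-l\pi|\le\pi$. By the Cauchy--Riemann equations, $\int_{\rho_1}^{\rho_2}A_l(\rho)\,d\rho/\rho$ is the integral in Lemma~\ref{lem:collar} with $g=G_l$ and $\varphi=l\pi$. So we can choose $\rho_-$ in the inner collar and $\rho_+$ in the outer one, such that the arcs avoid the zeros of the $G_l$ and
\[
\sum_{l<l_0}\bigl(A_l(\rho_+)-A_l(\rho_-)\bigr)\le C\Theta(X_-+X_+).
\]
Here $X_\pm$ are the values of $X$ for the two collars.

For $l<l_0$ let $N_l$ be the number of zeros of $G_l$ with $\arg z=l\pi$ and $\rho_-<|z|<\rho_+$, and put $N_{l_0}=0$. We claim that
\begin{equation}\label{eq:step}
N_l\le\frac{A_l(\rho_+)-A_l(\rho_-)}{2\pi}+N_{l+1}+1 .
\end{equation}
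Apply the argument principle to $G_l$ in the sector $\rho_-<|z|<\rho_+$, $|\arg z-l\pi|<\pi$. Suppose first that $G_l$ has no zeros on the radial sides. The two sides contribute equally, by symmetry, and each contributes at most $\pi(N_{l+1}+1)$, by \eqref{eq:petrov}. This gives \eqref{eq:step}. Zeros on the radial sides come in pairs lying over one real point $x_0$, and we remove them by dividing by $z-x_0$. This preserves the symmetry and $N_l$, and only decreases the right-hand side of \eqref{eq:step}.

Summing \eqref{eq:step} over $l$ and using \eqref{eq:rolle}, we get
\[
Z_{J\cap I}(f)\le Ct^3d+C\Theta(X_-+X_+).
\]
It remains to sum over the pieces. By \eqref{eq:lambda} and Lemma~\ref{lem:pieces}(ii), for each $k$ the sum of $M_k$ over all collars is $O(B)$, so the sum of $M_k^2$ is $O(B^2)$. There are $O(K)$ collars, and $K\le n$. The Cauchy--Schwarz inequality gives
\[
\sum_{\text{collars}}X\le CKB+C\sqrt K\sqrt{nB^2}\le C\sqrt{Kn}\,B .
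\]
The $O(K)$ separate points of Lemma~\ref{lem:pieces} carry $O(KB)$ zeros. Therefore, by \eqref{eq:t},
\[
Z_I(f)\le CKt^3d+C\Theta\sqrt{Kn}\,B=Cnd^2t^2+C\Theta n^3d^{3/2}t^{-1/2}\le C\Theta^{4/5}n^{13/5}d^{8/5}.
\]
This proves Theorem~\ref{thm:gen}.

\section{Reduction of half-integer and large exponents to negative exponents}\label{sec:dual}

We write \eqref{eq:quad} as $f(x)=F(x,1)$, where
\[
F(v)=\sum_{k=1}^n c_kQ_k(v)^\alpha,\qquad v\in\R^2\setminus\{0\},
\]
and the $Q_k$ are positive definite quadratic forms. For an even or odd, positively homogeneous, real-analytic function $G$ on $\R^2\setminus\{0\}$, let $Z(G)$ be the number of its zeros on the projective line, with multiplicity. A linear change of variables moves any point to infinity, so $Z(\alpha,n)$ is the maximum of $Z(F)$ over non-zero $F$.

In this section we normalize $\det Q_k=1$, adjusting the $c_k$, and put
\[
F^*=\sum_{k=1}^n c_kQ_k^{-1-\alpha}.
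\]

\begin{lemma}\label{lem:dual}
Let $\alpha>0$ and $F\not\equiv0$. Then $F^*\not\equiv0$. If $2\alpha\in\Z$ or $Z(F^*)<2\alpha+1$, then $Z(F)\le Z(F^*)$.
\end{lemma}

For $\alpha=1/2$ this is the passage to the exponent $-3/2$ used in \cite{BKLNZ}, without the loss of two zeros. We remove sign changes one at a time by directional derivatives, as in the proof of Sylvester's rule of signs for sums of powers of linear forms, see \cite{R}. For integer $\alpha$ the lemma is also an instance of the variation diminishing theorem of P\'olya and Schoenberg \cite{PS}.

\medskip\noindent\textbf{Claim.} If $G$ is as above and $\partial_wG\not\equiv0$, then
\begin{equation}\label{eq:polar}
Z(G)\le Z(\partial_wG)+1.
\end{equation}
The same inequality holds for the numbers of distinct zeros.

We may take $w=(1,0)$. For the zeros on the line $\{(x,1)\}$ this is Rolle's theorem. Near $w$ we have $G(x,y)=x^q\phi(y/x)$, and $\partial_wG(1,y)=q\phi(y)-y\phi'(y)$ vanishes at $y=0$ at least to the same order as $\phi$. This proves the claim.

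\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Put $p=2\alpha$, $[v,u]=\det(v,u)$ and $u_\theta=(\cos\theta,\sin\theta)$. For a constant $\kappa>0$ depending only on $\alpha$,
\begin{equation}\label{eq:conv}
F(v)=\kappa\int_0^\pi\bigl|[v,u_\theta]\bigr|^{p}\,F^*(u_\theta)\,d\theta .
\end{equation}
It is enough to check this for one term. The integrand is homogeneous of degree $-2$ in $u_\theta$, so the integral is invariant under substitutions from $SL_2(\R)$. This reduces the check to $Q(v)=|v|^2$, where it follows from rotation invariance. In particular, $F^*\not\equiv0$.

Let $w_1,\dots,w_s$ represent the points of the projective line at which $F^*$ changes sign. The number $s$ is even, and $s\le Z(F^*)$.

\emph{The case $s<p+1$.} Differentiating \eqref{eq:conv}, we get
\[
\partial_{w_1}\cdots\partial_{w_s}F(v)=\kappa\,p(p-1)\cdots(p-s+1)\int_0^\pi\bigl|[v,u_\theta]\bigr|^{p-s}F^*(u_\theta)\prod_{i=1}^s[w_i,u_\theta]\,d\theta .
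\]
This is legitimate, because the derivatives of $|x|^p$ of order less than $s$ are locally absolutely continuous. The integrand has constant sign and the numerical factor is non-zero. So the left-hand side has no zeros, and $Z(F)\le s$ by \eqref{eq:polar}.

\emph{The case $s\ge p+1$.} By hypothesis $p$ is now an integer. If it is even, then $F$ is a polynomial and $Z(F)\le p<s$. Let $p$ be odd.

Let $G$ be even, analytic and homogeneous of degree $p$. Its derivatives of order $p$ are homogeneous of degree $0$. So its $(p+1)$-st differential at $v$ vanishes when one of the arguments is $v$, and hence
\[
\partial_{w_1}\cdots\partial_{w_{p+1}}G(v)=\mathcal BG(v)\prod_{i=1}^{p+1}[w_i,v]\qquad\text{for arbitrary vectors }w_i.
\]
Here $\mathcal BG$ is even, analytic and homogeneous of degree $-p-2$. By construction, $\mathcal B$ commutes with $SL_2(\R)$; this is Bol's lemma \cite{B}. Thus $\mathcal B$ sends $|v|^p$ to a multiple of $|v|^{-p-2}$, which is non-zero because $|v|^p$ is not a polynomial. Consequently $\mathcal BF$ is a non-zero multiple of $F^*$.

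Let $N=Z(F)$, an even number. Write $F(u_\theta)=E(\theta)\prod_{i=1}^N\sin(\theta-\theta_i)$ with $E$ analytic and free of zeros. Moving the $\theta_i$ slightly, we obtain a function $G$ as above with $N$ distinct zeros. On the unit circle $\mathcal BG$ is $C^\infty$-close to $\mathcal BF$. So, by Rolle's theorem, the number $s'$ of its sign changes on the projective line is at most $Z(F^*)$.

Choose new vectors $w_1,\dots,w_p$ as follows. If $s'>p$, put them at $p$ of these sign changes. If $s'<p$, use all the sign changes and take the remaining vectors equal to each other. Then $\mathcal BG(v)\prod_{i\le p}[w_i,v]$ changes sign $2\max(s'-p,1)$ times on the unit circle. Up to sign, this function is the angular derivative of $\partial_{w_1}\cdots\partial_{w_p}G$. The latter therefore has at most $\max(s'-p,1)$ distinct projective zeros. By the claim,
\[
N\le p+\max(s'-p,1)=\max(s',p+1)\le Z(F^*).\qedhere
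\]
\end{proof}

\section{Proof of the upper bounds in Theorem \ref{thm:quad} via the Darboux equation}

\begin{lemma}\label{lem:index}
Suppose that $2\alpha\notin\{0,1,2,\dots\}$, and let $m\ge0$ be an integer with $m>\alpha-1/2$. If $f$ is given by \eqref{eq:quad} and $\sum c_k\ne0$, then $f^{(2m+1)}$ has at most $2(m+1)n-1$ real zeros, counted with multiplicity.
\end{lemma}

For $\alpha<0$ and $m=0$ this is the theorem of Duan and Oliveira. We extend $f$ to the plane by the hyperbolic fundamental solutions of \cite{BKLNZ}, continued analytically in $\alpha$, and then count critical points by their indices. The local index computation is the one in \cite[Theorem 4.1]{D} and \cite[Lemma 1]{O}, where it is applied to other functions. It needs the parameter of the equation to exceed $-1/2$, and we reach this range by differentiating in $y^2$.

\subsection{Extension to the plane.}

We may assume that the points $a_k+ib_k$ are distinct and that $c_k\ne0$. With $z=x+iy$ and $A=(x-a)^2+y^2+b^2$, define
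\[
h_{a,b}(x,y)=A^\alpha\;{}_2F_1\Bigl(-\frac\alpha2,\frac{1-\alpha}2;\frac12-\alpha;\frac{4b^2y^2}{A^2}\Bigr).
\]
None of the three parameters is a non-positive integer. Since
\begin{equation}\label{eq:arg}
1-\frac{4b^2y^2}{A^2}=\frac{|z-a-ib|^2\,|z-a+ib|^2}{A^2},
\end{equation}
the function $h_{a,b}$ is real-analytic in $(x,y^2)$ away from $a\pm ib$. Its restriction to $y=0$ is $[(x-a)^2+b^2]^\alpha$. It satisfies the Darboux equation
\begin{equation}\label{eq:darboux}
h_{xx}+h_{yy}+\frac{2\sigma}{y}h_y=0
\end{equation}
with $\sigma=-\alpha$. Indeed, for $y>0$ the number $\xi=A/(2by)$ is the hyperbolic cosine of the hyperbolic distance from $z$ to $a+ib$, and $(2by)^{-\alpha}h_{a,b}$ is a function $\phi(\xi)$. Comparing the coefficients of $\xi^{\alpha-2j}$ shows that $(\xi^2-1)\phi''+2\xi\phi'=\alpha(\alpha+1)\phi$. This means $y^2\Delta(y^{-\alpha}h_{a,b})=\alpha(\alpha+1)y^{-\alpha}h_{a,b}$, which is \eqref{eq:darboux}.

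In the variable $w=y^2$, equation \eqref{eq:darboux} reads $h_{xx}+4wh_{ww}+(2+4\sigma)h_w=0$. So $y^{-1}\partial_y=2\partial_w$ raises $\sigma$ by one, and it acts on restrictions to the axis as $-(1+2\sigma)^{-1}\partial_x^2$. Therefore
\[
H=(y^{-1}\partial_y)^m\sum_kc_kh_{a_k,b_k}
\]
satisfies \eqref{eq:darboux} with $\sigma=m-\alpha>-1/2$, and $H(x,0)$ is a non-zero multiple of $f^{(2m)}(x)$.

\subsection{Counting critical points.}

We compute the winding numbers of $H_z=\frac12(H_x-iH_y)$.

\emph{At the singular points.} The third parameter of our hypergeometric function is the sum of the first two. By \cite[15.8.10]{DLMF}, near $\zeta=1$ it then has the form $U(\zeta)\log(1-\zeta)+V(\zeta)$, with $U,V$ analytic and $U(1)\ne0$. By \eqref{eq:arg}, near $z_*=a_k\pm ib_k$ the sum $\sum_j c_jh_{a_j,b_j}$ equals $U_1\log|z-z_*|+V_1$, with $U_1,V_1$ real-analytic and $U_1(z_*)\neq0$. It follows that $H_z=(\kappa+o(1))(z-z_*)^{-m-1}$ with $\kappa\ne0$. So each of the $2n$ singular points has winding number $-(m+1)$. In particular, $H$ is not constant.

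\emph{At infinity.} We have $\lambda^{-2\alpha}h_{a,b}(\lambda x,\lambda y)=h_{a/\lambda,b/\lambda}(x,y)$. As $\lambda\to\infty$, this tends to $|z|^{2\alpha}$ near the unit circle, together with all derivatives in $(x,y^2)$. Hence $H_z$ is asymptotic to
\[
2^m\alpha(\alpha-1)\cdots(\alpha-m)\Bigl(\sum c_k\Bigr)\bar z\,|z|^{2\alpha-2m-2},
\]
and its winding number along a large circle is $-1$.

\emph{At a critical point off the axis.} Let $\Pi$ be the first non-constant homogeneous term of the Taylor series of $H$, and let $j\ge2$ be its degree. By \eqref{eq:darboux}, $\Pi$ is harmonic. So the critical point is isolated and has winding number $j-1>0$.

\emph{At a critical point on the axis.} Since $H$ is even in $y$, these points are exactly the real zeros of $f^{(2m+1)}$. Move the point to the origin. Now $\Pi=\sum_i\pi_ix^{j-2i}y^{2i}$ satisfies \eqref{eq:darboux} itself, that is,
\[
(2i+2)(2i+1+2\sigma)\pi_{i+1}=-(j-2i)(j-2i-1)\pi_i .
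\]
As $\sigma>-1/2$, this forces $\pi_0\ne0$. So $j-1$ is the multiplicity of the zero of $f^{(2m+1)}$, and $\Pi=\pi_0\Pi_\sigma$, where the polynomial $\Pi_\sigma=x^j+\cdots$ depends continuously on $\sigma\in(-1/2,\infty)$.

The gradient of $\Pi_\sigma$ vanishes only at the origin. On the axis this is clear. A critical point off the axis would, by homogeneity, lie on a ray of critical points, while we have seen that such points are isolated. Thus the critical point of $H$ is isolated, and its winding number can be computed at $\sigma=0$. Since $\Pi_0=\operatorname{Re}z^j$, it equals $j-1$.

Let $N'$ be the number of real zeros of $f^{(2m+1)}$ with multiplicity. Adding up the winding numbers, we get $-1\ge-2n(m+1)+N'$. This proves Lemma~\ref{lem:index}.

\subsection{From critical points to zeros.}

Let $F\not\equiv0$ be as in Section~\ref{sec:dual}, with $N=Z(F)\ge1$. We may place at infinity any point where $F\ne0$. Then $\sum c_k\ne0$ in \eqref{eq:quad}, and $f$ has $N$ real zeros.

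\emph{The case $\alpha<0$.} Since $f\to0$ at $\pm\infty$, its derivative has at least $N+1$ zeros. Lemma~\ref{lem:index} with $m=0$ gives $N\le2n-2$.

\emph{The case $0<\alpha<1/2$.} Here we place infinity close to a zero. After a rotation and a change of sign, $F(u_\theta)$ vanishes at $\theta=0$ and at some $\theta_1\in(0,\pi]$, and is positive in between. In the coordinate $x=\cot(\theta-\varepsilon)$,
\[
f=F(u_\theta)\,\sin(\theta-\varepsilon)^{-2\alpha},\qquad\varepsilon<\theta<\pi+\varepsilon .
\]
This function tends to $+\infty$ as $\theta\to\varepsilon$. It is $O(\varepsilon^{1-2\alpha})$ at $\theta=2\varepsilon$, is at least $F(u_{\theta_1/2})>0$ at $\theta_1/2$, and vanishes at $\theta_1$. For small $\varepsilon$ it therefore has two critical points in $(\varepsilon,\theta_1)$. All $N$ zeros lie in $[\theta_1,\pi]$, where Rolle's theorem gives $N-1$ further zeros of $f'$. Again $N+1\le2n-1$.

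\emph{The case $\alpha>0$ with $2\alpha\in\Z$ or $\alpha>n-3/2$.} The exponent $-1-\alpha$ is negative, so $Z(F^*)\le2n-2$. Lemma~\ref{lem:dual} applies and gives $N\le2n-2$. If $\alpha$ is a non-negative integer, we also have $N\le2\alpha$, because $F$ is a polynomial.

\emph{The case of part \textup{(b)}.} Lemma~\ref{lem:index} and Rolle's theorem give $N\le2(m+1)n-1+(2m+1)$.

\section{Proof of the lower bounds in Theorem \ref{thm:quad} via degeneration}

Fix $\alpha$. Call a function an \emph{$r$-term limit} if, outside a finite set, it is a pointwise limit of sums \eqref{eq:quad} with $r$ terms. If an $n$-term limit takes values of alternating signs at $N+1$ points outside that set, then some sum \eqref{eq:quad} has at least $N$ distinct zeros.

\begin{lemma}\label{lem:limit}
Let $\alpha\notin\{0,1,\dots,r-2\}$, and let $S$ be a real polynomial of degree at most $2r-2$. Then $S(x)$ is an $r$-term limit, and so is $|x-x_0|^{2\alpha-2r+2}S(x)$ for every $x_0\in\R$.
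\end{lemma}

\begin{proof}
Consider the map sending $(c,a)\in\R^r\times\R^r$ to the Taylor polynomial of degree $2r-2$ at $0$ of
\[
\sum_{k=1}^rc_k(1+a_kx+kx^2)^\alpha .
\]
At $a=0$ this function is even, and its coefficient of $x^{2j}$ is $\binom\alpha j\sum_kc_kk^j$. The binomial coefficients with $j\le r-1$ are non-zero. So there is a unique $c^0$ for which $(c^0,0)$ is mapped to $x^{2r-2}$, and all $c_k^0\ne0$ by Vandermonde's determinant.

At $(c^0,0)$ the derivatives in the $c_k$ span the even polynomials. The derivative in $a_k$ is $c_k^0\sum_{j\le r-2}(j+1)\binom{\alpha}{j+1}k^jx^{2j+1}$, and these span the odd polynomials. Hence the map is a submersion at this point.

Let $S$ be monic of degree $2r-2$. For small $\varepsilon$ there is a sum $f_\varepsilon$ with Taylor polynomial $\varepsilon^{2r-2}S(x/\varepsilon)$, whose parameters tend to $(c^0,0)$ as $\varepsilon\to0$. Then $\varepsilon^{2-2r}f_\varepsilon(\varepsilon x)\to S(x)$ locally uniformly. Taking multiples and limits, we obtain every $S$ of degree at most $2r-2$.

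For the second assertion, note that $f(x)\mapsto|x-x_0|^{2\alpha}f\bigl(1/(x-x_0)\bigr)$ preserves the class of $r$-term sums.
\end{proof}

Taking $S$ with $2r-2$ simple real roots, and $r=n$ or $r=\alpha+1$, we get the lower bounds in part (a).

Now let $\alpha$ and $m$ be as in part (b). Put $\gamma=2\alpha-2m$ and $\mu=2m+2$, so that $0<|\gamma|<1$.

\begin{lemma}\label{lem:block}
There is a function $G(x)=S(x)+|x|^\gamma U(x)$, with $S$ a monic polynomial of degree $\mu$ and $U$ a polynomial of degree $2m$, which has a zero of multiplicity exactly $\mu$ at $x=1$ and changes sign at $4m+2$ or more other points of $\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $x>0$, such a function is a combination of $4m+4$ distinct real powers of $x$. Choose a non-zero combination vanishing to order $\mu$ at $1$ and vanishing at $2,3,\dots,2m+2$. These are $4m+3$ zeros. By Descartes' rule, a non-zero combination of $k$ real powers has at most $k-1$ positive zeros with multiplicity. So the multiplicities are exact and all coefficients are non-zero, and we can make $S$ monic. Moreover, $S$ and $U$ have no common negative root: dividing it out would leave $4m+2$ powers and $4m+3$ positive zeros.

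It remains to find $2m+1$ sign changes for $x<0$. The function $\Phi(z)=S(z)+z^\gamma U(z)$ on $\C\setminus(-\infty,0]$ has $N\ge4m+3$ zeros, and has no zeros on the sides of the cut. Let $\gamma_-=\min(\gamma,0)$. Let $\omega$ be the increment of $\arg\Phi$ along the upper side of the cut, from $-\infty$ to $0$. The argument principle for a keyhole contour gives
\[
2\pi N=2\pi\mu+2\omega-2\pi\gamma_-,\qquad\text{so}\qquad\omega=\pi(j+\gamma_-),\quad j=N-\mu\ge2m+1.
\]
Along the upper side, the argument of $e^{-i\pi\gamma/2}\Phi$ thus moves from $-\pi\gamma/2$ to $\pi j-\pi|\gamma|/2$. So its cosine changes sign at least $j$ times. On this side $\operatorname{Re}(e^{-i\pi\gamma/2}\Phi)=\cos(\pi\gamma/2)\,G$, and the lemma follows.
\end{proof}

Write $n=m+2+j+(m+1)L$ with $0\le j\le m$. For $l=0,\dots,L$ we construct a function
\begin{equation}\label{eq:family}
G_l(x)=S_l(x)+\sum_{i=1}^l|x-x_i|^\gamma U_i(x),\qquad\deg S_l\le\mu+2j,\quad\deg U_i\le2m,
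\end{equation}
which has, away from the points $x_i$, a zero of multiplicity exactly $\mu$ and at least $2j+(4m+2)l$ sign changes. We start from $G_0=x^\mu\prod_{i=1}^{2j}(x-i)$.

Given $G_l$, translate it and multiply it by a constant so that $G_l(x)=x^\mu+E(x)$, where $E$ is analytic near $0$ and $E(x)=O(x^{\mu+1})$. Let $E_\varepsilon$ be the Taylor polynomial of $E$ of degree $\mu-1$ at the point $\varepsilon>0$. With $G$ from Lemma~\ref{lem:block}, put
\[
G_{l+1}(x)=\varepsilon^\mu G(x/\varepsilon)+E(x)-E_\varepsilon(x).
\]
This function has the form \eqref{eq:family} with one more singular point, at $0$. We have $E^{(i)}(\varepsilon)=O(\varepsilon^{\mu+1-i})$ for $i\le\mu$, and $2m+\gamma<\mu$. Therefore, as $\varepsilon\to0$,
\[
G_{l+1}(x)\to G_l(x),\qquad\varepsilon^{-\mu}G_{l+1}(\varepsilon x)\to G(x)
\]
away from the singular points. So for small $\varepsilon$ the old sign changes survive, and $4m+2$ new ones appear at distance of order $\varepsilon$ from $0$. At $x=\varepsilon$ the function $G_{l+1}$ vanishes to order exactly $\mu$, since its $\mu$-th derivative there is $G^{(\mu)}(1)+O(\varepsilon)$. This completes the induction.

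Finally, split the multiple zero of $G_L=x^\mu+E$ by replacing $x^\mu$ with $\prod_{i=1}^\mu(x-i\varepsilon)$. For small $\varepsilon$ the result has at least
\[
\mu+2j+(4m+2)L=2n-2+2mL
\]
sign changes. By Lemma~\ref{lem:limit}, its polynomial part is an $(m+2+j)$-term limit, and each of the other $L$ summands is an $(m+1)$-term limit. So it is an $n$-term limit. This finishes the proof of Theorem~\ref{thm:quad}.

\section{Appendix}

\subsection*{Square roots of non-negative quadratic polynomials.}

For $b_k\ne0$, Theorem~\ref{thm:sqrt} is the case $\alpha=1/2$ of Theorem~\ref{thm:quad}. Now let the forms $Q_k$ be only semidefinite, and suppose that $f$ has $N\ge1$ isolated zeros. If all the $Q_k$ are proportional, then $N\le1\le2n-2$. Otherwise $F_0=\sum\sqrt{Q_k}$ is strictly positive on the unit circle.

The $N$ zeros cut the projective line into $N$ arcs. In each arc choose a point where $F\ne0$. We may assume that $F$ is negative at $N/2$ or more of these points. For small $\varepsilon>0$ the function $F+\varepsilon F_0$ is negative at the same points and positive at the $N$ zeros, so it has at least $N$ sign changes. They survive a small perturbation that makes all the $Q_k$ definite. Hence $N\le2n-2$.

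\subsection*{Nodal domains of combinations of radial eigenfunctions.}

We prove Corollary~\ref{cor:nodal}. Let $v=\sum c_k\,u_\beta\circ T_k$. The classical integral formula for $u_\beta$, see \cite[Section 6]{BKLNZ}, is
\[
u_\beta(z)=(1-|z|^2)^{-\beta}J(|z|),\qquad J(r)=\frac1{2\pi}\int_0^{2\pi}|r-e^{i\theta}|^{2\beta}\,d\theta>0 .
\]
As $r\to1$, the function $J$ has a positive limit if $\beta>-1/2$, and is asymptotic to $\pi^{-1}\log\frac1{1-r}$ if $\beta=-1/2$. Since $1-|T_k(z)|^2=|T_k'(z)|(1-|z|^2)$, in both cases $J(|T_k(z)|)/J(|z|)\to1$ as $|z|\to1$. So $h=v/u_\beta$ extends continuously to the closed disc, with boundary values
\[
h(\zeta)=\sum_{k=1}^nc_k|T_k'(\zeta)|^{-\beta}=\sum_{k=1}^nc_k\Bigl(\frac{|\zeta-p_k|^2}{1-|p_k|^2}\Bigr)^{\beta},\qquad p_k=T_k^{-1}(0).
\]
For $\zeta=e^{2i\theta}$, each $|\zeta-p_k|^2$ is a positive definite quadratic form in $(\cos\theta,\sin\theta)$. Hence the part of the unit circle where $h\ne0$ has at most $\max(1,Z(\beta,n))$ components.

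In the disc $\operatorname{div}(u_\beta^2\nabla h)=0$. By the maximum principle, the closure of each nodal domain contains a point of the circle where $h\ne0$. By continuity, each of the components above meets the closure of only one nodal domain. This gives the first bound of the corollary. The second follows from Theorem~\ref{thm:quad}, since $m<\beta+1/2$ in part (b).

\end{document}
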